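\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\,\mathrm{d}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\bt{\mathbf{t}}
\def\bz{\mathbf{z}}
\def\bj{\mathbf{j}}

\title{\textbf{The optimal weak order for stable-driven SDEs with subcritical or critical Lebesgue drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the solution of an SDE with additive $\alpha$-stable noise, $\alpha\in(1,2]$, and drift in $L^q-L^p$ can be sampled from $n$ evaluations of the drift. When $\frac dp+\frac\alpha q<\alpha-1$, the smallest error that any algorithm can guarantee is of exact order $n^{-(p\wedge q-1)}$. The upper bound holds pointwise for the densities, and the lower bound holds for a single smooth test function. The order does not involve the gap to singularity, and it exceeds $1$ in every dimension $d\ge2$. In total variation, the exponent remains $p\wedge q-1$ on the critical line $\frac dp+\frac\alpha q=\alpha-1$, $p,q<\infty$. In the subcritical case we also show that exact simulation is possible, although never at finite mean cost, and we find the optimal growth of its truncated mean cost.
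\end{abstract}

\section{Introduction}

This paper concerns the weak approximation of the $\R^d$-valued SDE
\begin{equation}\label{sde}
\d X_t=b(t,X_t)\d t+\d Z_t,\qquad X_0=x,\qquad t\in[0,1].
\end{equation}
Other time horizons reduce to this one by scaling. If $\alpha=2$, $Z$ is a standard Brownian motion. If $\alpha\in(1,2)$, it is a symmetric $\alpha$-stable process whose spectral measure has a density bounded above and away from zero. The drift is only known to lie in the ball
\[
\cB:=\Big\{b:[0,1]\times\R^d\to\R^d\text{ Borel}:\ \big\|t\mapsto\|b(t,\cdot)\|_{L^p}\big\|_{L^q(0,1)}\le B\Big\},\qquad B>0.
\]
We write $\gamma:=\alpha-1-\frac dp-\frac\alpha q$ for the gap to singularity, and assume throughout that
\begin{equation}\label{serrin}
\text{either}\quad\gamma>0\quad\text{(subcritical case)},\qquad\text{or}\quad\gamma=0\text{ and }p,q<\infty\quad\text{(critical case)}.
\end{equation}
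We set
\[
r:=p\wedge q .
\]
Then $r>1$. We assume $r<\infty$; a bounded drift belongs to $L^q-L^\infty$ for every finite $q$.

For $\gamma>0$, Fitoussi, Jourdain and Menozzi \cite{FJM} (and Jourdain and Menozzi \cite{JM24} for $\alpha=2$) proved that a truncated and time-randomized Euler scheme with $n$ steps approximates the density of $X_1$ with error $O(n^{-\gamma/\alpha})$. This order is at most $\frac12$ and vanishes at criticality. How to get a weak order beyond $\frac12$ is a question raised in \cite{FJM}.

We answer this question for the class of all algorithms: \emph{the best weak order that can be achieved with $n$ evaluations of the drift is $r-1$.} If $d\ge2$, then \eqref{serrin} forces $r-1>\frac1{\alpha-1}\ge1$. For example, when $\alpha=2$, $d=3$ and $p=q=6$, one has $\gamma/\alpha=\frac1{12}$, whereas the optimal order is $5$.

\subsection{Definition of the scheme}\label{sec-scheme}

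A \emph{sampler} is a randomized algorithm that evaluates $b$ at successive points of $[0,1]\times\R^d$, stops almost surely, and returns a point $Y\in\R^d$. Each evaluation point, the decision to stop and the output are measurable functions of the internal randomness and of the values of $b$ seen so far. A sampler may depend on $x,p,q,B$ and on the law of $Z$. Its \emph{cost} $N$ is the number of evaluations. The Euler scheme with $n$ steps has cost $n$.

Our scheme is a rejection sampler whose acceptance probability is a Monte Carlo evaluation of the Duhamel series. Let $p_\alpha(t,\cdot)$ be the density of $Z_t$. Given times $s=t_0<t_1<\dots<t_k<t_{k+1}=t$ and points $z_0=x,z_1,\dots,z_k,z_{k+1}=y$, put $\Delta_i:=t_{i+1}-t_i$, $\bt=(t_1,\dots,t_k)$, $\bz=(z_1,\dots,z_k)$ and
\[
H_k(\bt,\bz):=p_\alpha(\Delta_0,z_1-x)\prod_{i=1}^k\big(-b(t_i,z_i)\cdot\nabla p_\alpha(\Delta_i,z_{i+1}-z_i)\big).
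\]
The Duhamel series is
\begin{equation}\label{series}
\Gamma(s,x,t,y):=p_\alpha(t-s,y-x)+\sum_{k\ge1}\Gamma_k(s,x,t,y),\qquad\Gamma_k(s,x,t,y):=\iint H_k(\bt,\bz)\d\bz\d\bt .
\end{equation}

Fix $\eps\in(0,\frac1{20r}]$. We use the following probability densities in $z$, where $c_{\alpha,d}$ is a normalizing constant:
\begin{align*}
\alpha<2:&\quad\fp(t,z):=\frac{c_{\alpha,d}\,t^{-d/\alpha}}{(1+t^{-2/\alpha}|z|^2)^{(d+\alpha)/2}},&\fq_{u,v}^{x,y}(z)&:=\tfrac12\fp(u,z-x)+\tfrac12\fp(v,y-z),\\
\alpha=2:&\quad\fp(t,z):=p_2((1+\eps)t,z),&\fq_{u,v}^{x,y}(z)&:=\frac{\fp(u,z-x)\fp(v,y-z)}{\fp(u+v,y-x)}.
\end{align*}

\paragraph{Estimating one term.} Take $(s,t)=(0,1)$. Let $S_0=0,S_1,\dots,S_k$ be a random walk whose steps have the standard Cauchy density $\chi$, and define the times by $\Delta_i:=e^{S_i}/\sum_{j=0}^ke^{S_j}$. Since $\d S_1\cdots\d S_k=\d\bt/(\Delta_0\cdots\Delta_k)$, the vector $\bt$ has density
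\begin{equation}\label{tau}
\tau(\bt)=\prod_{i=0}^k\frac1{\Delta_i}\ \prod_{i=1}^k\chi\Big(\log\frac{\Delta_i}{\Delta_{i-1}}\Big).
\end{equation}
Given $\bt$, draw $z_1,\dots,z_k$ one after the other, with joint density
\begin{equation}\label{Pi}
\Pi_\bt(\bz):=\prod_{i=1}^k\fq_{\Delta_{i-1},\,t-t_i}^{z_{i-1},\,y}(z_i).
\end{equation}
Set $\widehat\Gamma_k(y):=H_k(\bt,\bz)/(\tau(\bt)\Pi_\bt(\bz))$. This uses $k$ evaluations of $b$.

\paragraph{Estimating the series.} For real $m>0$, put $m_k:=\lfloor2^{-k}m\rfloor$ and, with independent copies $\widehat\Gamma_{k,l}$ of the $\widehat\Gamma_k$,
\begin{equation}\label{Vm}
V_m(y):=\frac1{\fp(1,y-x)}\Big(p_\alpha(1,y-x)+\sum_{k\ge1:\,2^k\le m}\frac1{m_k}\sum_{l=1}^{m_k}\widehat\Gamma_{k,l}(y)\Big).
\end{equation}
This uses at most $\sum_kk2^{-k}m=2m$ evaluations.

\paragraph{The scheme with budget $n$.} It has parameters $A>1$, $\varsigma\in(0,1)$ and, in the critical case, $\delta\in(0,\frac12]$. They are chosen in Section \ref{sec-upper}. In the critical case, first replace $b$ by $b\1_{t\le1-\delta}$. Then run independent trials $j=0,1,\dots$ as follows.
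\begin{enumerate}
\item Draw $y$ with density $\fp(1,\cdot-x)$.
\item Compute $V_{n_j}(y)$, where $n_j:=\frac n2(1-\varsigma)\varsigma^j$.
\item Accept $y$ with probability $A^{-1}[V_{n_j}(y)]_0^A$, where $[v]_0^A:=(v\vee0)\wedge A$.
\end{enumerate}
The output $Y^n$ is the first accepted point. Every run uses at most $\sum_j2n_j=n$ evaluations of $b$.

\subsection{Well-posedness - state of the art}

For $\gamma>0$, strong well-posedness in the Brownian case is due to Krylov and R\"ockner \cite{KR05}. For $\alpha<2$, weak solutions were constructed in \cite{PP95} for autonomous drifts. Weak well-posedness and heat kernel upper bounds in the present subcritical setting are proved in \cite{FJM,JM24}. For perturbation series of the form \eqref{series}, see also Bogdan and Jakubowski \cite{BJ07}.

At criticality, weak existence and uniqueness within a specified class of solutions were obtained by R\"ockner and Zhao \cite{RZ23} for Brownian noise, and by Kinzebulatov and Yue \cite{KY26} for isotropic stable noise and drifts in Morrey classes. We include a short proof in our setting, because we need density bounds and allow anisotropic noise. It uses the Hardy--Littlewood--Sobolev inequality in time, as Fabes, Jones and Rivi\`ere \cite{FJR72} did for the Navier--Stokes equations.

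\subsection{Weak approximation - state of the art}

For Euler schemes, Bencheikh and Jourdain \cite{BJ22} proved order $\frac12$ in total variation when $\alpha=2$ and $b$ is bounded. The order $\gamma/\alpha$ for densities is from \cite{JM24,FJM}. For $\alpha=2$ and $\gamma>0$, L\^e and Ling \cite{LL} obtained strong order $\frac12$ up to a logarithm. Recently, Jourdain and Menozzi \cite{JM26} reached order $\frac{\alpha-1}\alpha-\frac1q$ for isotropic noise, $\gamma>0$, $p\ge2$ and test functions in Lebesgue spaces. None of these orders exceeds $\frac12$.

A separate line of work avoids time discretization. Randomized parametrix series give signed unbiased estimators \cite{BK15}, whose moments can be improved by importance sampling of the time gaps \cite{AK17}. Exact simulation of diffusions was initiated by Beskos and Roberts \cite{BR05}. Blanchet and Zhang \cite{BZ20} treated smooth multidimensional diffusions by combining density estimators, Bernoulli factories and rejection. Blanchet, Jin and Liu \cite{BJL26} achieved finite mean cost for uniformly elliptic diffusions whose coefficients are bounded with bounded continuous derivatives. Jacob and Thiery \cite{JT15} showed that rare large values obstruct the construction of nonnegative unbiased estimators. In log-concave sampling with noisy gradients, Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR} related the attainable accuracy to the tails of the noise.

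We borrow from these works the principle of feeding an unbiased estimator into a rejection step. Our lower bound uses Bakhvalov's classical method of disjoint bumps (see \cite{No88}). The main new ingredient is Proposition \ref{prop} below. It shows that, for a merely integrable drift, the whole series \eqref{series} has an estimator with moments up to the order $p\wedge q$ that the lower bound allows. At criticality all time scales contribute, and this is why the logarithms of the gaps in \eqref{tau} follow a random walk.

\subsection{Driving noise and kernel estimates}

For $\alpha<2$, our assumption on the spectral measure gives $p_\alpha\asymp\fp$ and $|\nabla p_\alpha(t,\cdot)|\le Ct^{-1/\alpha}p_\alpha(t,\cdot)$; see \cite{Kol00,Wa07} and \cite[Section 1.4 and Lemma 1]{FJM}. Together with a direct computation for $\alpha=2$, this shows that in all cases
\begin{equation}\label{kernel}
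p_\alpha(t,z)+t^{1/\alpha}|\nabla p_\alpha(t,z)|\le C\fp(t,z),\qquad\fp(t,z)\le Cp_\alpha(2t,z),\qquad\|\fp(t,\cdot)\|_{L^{p'}}\le Ct^{-\frac d{\alpha p}} .
\end{equation}

\subsection{Main results}

A weak solution of \eqref{sde}, with filtration $(\F_t)$, is called \emph{admissible} if $t\mapsto\E|b(t,X_t)|$ belongs to $L^{\ell}(0,1)$ for some $\ell>1$. The solutions of \cite{FJM,JM24} are admissible, by their heat kernel bounds. The first theorem identifies the law to be sampled.

\begin{theorem}[Weak well-posedness and density estimates]\label{thm-wp}
For $b\in\cB$ and $x\in\R^d$, equation \eqref{sde} has an admissible weak solution, and its law is unique. The function $\Psi(s,t)\in[0,\infty]$ defined in \eqref{Psi} satisfies $\sup_s\|\Psi(s,\cdot)\|_{L^\ell(s,1)}\le C_\ell$ for every $\ell<\infty$, and also for $\ell=\infty$ if $\gamma>0$. Whenever $\Psi(s,t)<\infty$, the series \eqref{series} converges absolutely, $\Gamma(s,X_s,t,\cdot)$ is the conditional density of $X_t$ given $\F_s$, and
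\begin{equation}\label{hk}
|\Gamma(s,z,t,y)-p_\alpha(t-s,y-z)|\le\Psi(s,t)\,\fp(t-s,y-z),\qquad y,z\in\R^d.
\end{equation}
\end{theorem}

From now on $X$ denotes this solution. The error analysis rests on the next two estimates.

\begin{propo}[Moments of the estimators and lower bound for the density]\label{prop}
Let $b\in\cB$. If $\gamma>0$, put $\rho:=r$ and $D:=1$. If $\gamma=0$, fix $\rho\in(1,r)$, assume that $b(t,\cdot)=0$ for $t>1-\delta$, and put $D:=\delta^{-\eps}$. Then $X_1$ has density $\Gamma(y):=\Gamma(0,x,1,y)$. For $k\ge1$ and $y\in\R^d$,
\begin{equation}\label{moment}
\E\widehat\Gamma_k(y)=\Gamma_k(0,x,1,y),\qquad\big(\E|\widehat\Gamma_k(y)|^\rho\big)^{1/\rho}\le D\,(Ck^{-c})^k\,\fp(1,y-x).
\end{equation}
Moreover, for almost every $y$,
\begin{equation}\label{minor}
\Gamma(y)\ge cD^{-1}\omega(y)\,\fp(1,y-x),\qquad\omega(y):=\begin{cases}1,&\alpha<2,\\e^{-2\eps|y-x|^2},&\alpha=2.\end{cases}
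\end{equation}
\end{propo}

Theorems \ref{thm-upper} and \ref{thm-lower} together form the main result.

\begin{theorem}[Convergence rate of the scheme]\label{thm-upper}
The parameters of the scheme can be chosen so that the following bounds hold for all $n\ge1$, $b\in\cB$ and $x\in\R^d$.
\begin{itemize}
\item[(i)] If $\gamma>0$, the density $\Gamma^n$ of $Y^n$ satisfies, for almost every $y$,
\[
|\Gamma^n(y)-\Gamma(0,x,1,y)|\le C\,n^{-(r-1)}\,p_\alpha(2,y-x).
\]
\item[(ii)] If $\gamma=0$ and $\zeta>0$ is given in advance, $\ \|\mathrm{Law}(Y^n)-\mathrm{Law}(X_1)\|_{TV}\le C_\zeta\,n^{-(r-1)+\zeta}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality among all samplers]\label{thm-lower}
Let $\varphi(y):=\tanh(y_1-x_1)$. There is $c>0$ with the following property. For every $n\ge1$ and every sampler such that $\E N\le n$ when $b=0$, there is a smooth compactly supported $b\in\cB$ for which
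\[
|\E\varphi(Y)-\E\varphi(X_1)|\ge c\,n^{-(r-1)} .
\]
\end{theorem}

Consequently,
\[
\inf_{\text{samplers with }N\le n}\ \sup_{b\in\cB}\ \|\mathrm{Law}(Y)-\mathrm{Law}(X_1)\|_{TV}\quad\begin{cases}\asymp n^{-(p\wedge q-1)}&\text{if }\gamma>0,\\=n^{-(p\wedge q-1)+o(1)}&\text{if }\gamma=0,\end{cases}
\]
and the same holds under the weaker constraint $\E N\le n$. The last theorem gives the cost of removing the error altogether.

\begin{theorem}[The cost of exact simulation]\label{thm-exact}
Let $\gamma>0$. There is a sampler whose output has exactly the law of $X_1$ for every $b\in\cB$, and which satisfies $\E[N\wedge n]\le Cn^{1/r}$ for all $n\in\N^*$. Conversely, every sampler that is exact on $\cB$ satisfies $\E[N\wedge n]\ge cn^{1/r}$ for all $n\in\N^*$ when $b=0$, and so has infinite mean cost for that drift.
\end{theorem}

\begin{remark}[Scope]
The scheme hides no expensive precomputation. Apart from the evaluations of $b$, it needs on average $O(n+A)$ arithmetic operations, draws from standard laws, and evaluations of $p_\alpha$ and $\nabla p_\alpha$. For $\alpha<2$ these last two are treated as known special functions. We do not track the dependence of the constants on $d$, and we do not know whether the $o(1)$ can be removed when $\gamma=0$. Nothing is claimed about the exact order of the Euler scheme itself. The critical endpoint $q=\infty$ is not treated. At the other endpoint, $p=\infty$, no sampler converges uniformly in total variation (Remark \ref{rem-endpoint}).
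\end{remark}

\subsection{Notations}

The letters $C,c$ denote positive constants that may change from line to line. They depend only on $d$, the law of $Z$, $p,q,B,\eps,\rho$ and on any displayed subscript. In particular they do not depend on $b,x,y,k,m,n,\delta$. The conjugate exponent of $\ell$ is $\ell'$, and $P_t\phi:=p_\alpha(t,\cdot)\star\phi$. We put
\begin{equation}\label{exponents}
f(t):=\|b(t,\cdot)\|_{L^p},\qquad\vartheta:=\frac d{\alpha p},\qquad\kappa:=\frac\gamma\alpha,\qquad\text{so that}\quad\frac1\alpha+\vartheta+\kappa=\frac1{q'} .
\end{equation}

Section \ref{sec-rates} derives Theorems \ref{thm-upper}--\ref{thm-exact} from Theorem \ref{thm-wp} and Proposition \ref{prop}. The proposition is proved in Section \ref{sec-prop} and Theorem \ref{thm-wp} in Section \ref{sec-wp}. Appendix \ref{app} contains the proofs of three technical lemmas.

\section{Proof of the optimal rates (Theorems \ref{thm-upper}, \ref{thm-lower} and \ref{thm-exact})}\label{sec-rates}

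\subsection{Technical tools}

\begin{lemma}[Integration in space]\label{lem-space}
There is a constant $C_0$ such that, for $k\ge1$, $0\le s<t_1<\dots<t_k<t\le1$, $x,y\in\R^d$ and finite $\ell\in[1,p]$,
\[
\Big(\int\Big|\frac{H_k(\bt,\bz)}{\Pi_\bt(\bz)}\Big|^\ell\Pi_\bt(\bz)\d\bz\Big)^{1/\ell}\le C_0^k\,\fp(t-s,y-x)\Big(\frac{t-s}{\Delta_0}\Big)^\vartheta\prod_{i=1}^kf(t_i)\Delta_i^{\kappa-1/q'} .
\]
\end{lemma}

Define
\begin{equation}\label{Psi}
\K_sg(t):=\int_s^t\Big(\frac{t-s}{u-s}\Big)^\vartheta(t-u)^{\kappa-1/q'}f(u)g(u)\d u,\qquad\Psi(s,t):=\sum_{k\ge1}C_0^k\,\K_s^k1(t).
\end{equation}
The ratios telescope in $\K_s^k1$. Hence Lemma \ref{lem-space} with $\ell=1$ gives
\begin{equation}\label{abs}
\sum_{k\ge1}\iint|H_k|\d\bz\d\bt\le\Psi(s,t)\,\fp(t-s,y-x).
\end{equation}

\begin{lemma}[Integration in time]\label{lem-time}
Let $\ell=\infty$ if $\gamma>0$, and $\ell\in(2,\infty)$ if $\gamma=0$. For $0\le s<s+h\le1$ and $k\ge1$, the norm of $\K_s^k$ as an operator on $L^\ell(s,s+h)$ is at most
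$\big(C_\ell\,k^{-c}h^\kappa\|f\|_{L^q(s,s+h)}\big)^k$.
\end{lemma}

\begin{lemma}[Overshoot of a sum]\label{lem-sum}
Let $\rho>1$ and $m,\sigma>0$. Let $S=\sum_i\xi_i$ be a finite sum of independent centered variables with $\sum_i\E|\xi_i|^\ell\le\sigma^\ell m^{1-\ell}$ for $\ell\in\{\rho,\rho\wedge2\}$. Then, for $0<u\le\sigma$,
\[
\E(|S|-u)_+\le C_\rho\,\sigma\,(\sigma/u)^{2\rho}\,m^{1-\rho}.
\]
\end{lemma}

Finally, let $X$ be an admissible solution, and let $\phi$ be smooth and bounded together with its derivatives. It\^o's formula applied to $P_{t-u}\phi(X_u)$ gives, for $s<t$,
\begin{equation}\label{ito}
\E[\phi(X_t)\,|\,\F_s]=P_{t-s}\phi(X_s)+\E\Big[\int_s^tb(u,X_u)\cdot\nabla P_{t-u}\phi(X_u)\d u\,\Big|\,\F_s\Big].
\end{equation}

\subsection{Proof of the error bounds of Theorem \ref{thm-upper}}\label{sec-upper}

We first work in the setting of Proposition \ref{prop}. Write $\fp(y)$ for $\fp(1,y-x)$, and put $\mu(y):=\Gamma(y)/\fp(y)$. By \eqref{moment}, there is a constant $M\ge1$ such that
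\[
\mu(y)\le MD,\qquad\big(\E|V_m(y)|^\rho\big)^{1/\rho}\le MD\qquad\text{for all }y\text{ and all }m>0.
\]
We choose
\[
A:=(2MD)^{\rho'},\qquad\varsigma^{\rho-1}:=1-\frac1{4A}.
\]
Put $g_m(y):=\fp(y)\,\E[V_m(y)]_0^A$. In a trial that uses $V_m$, the accepted point has sub-probability density $g_m/A$.

\paragraph{Step 1: the acceptance probability.} Since $\nabla p_\alpha(t,\cdot)$ has zero integral, $\int\Gamma_k(0,x,1,y)\d y=0$ for $k\ge1$. Thus $\int\fp\,\E V_m=1$. Moreover $[v]_0^A\ge v-A^{1-\rho}|v|^\rho$. Therefore
\begin{equation}\label{accept}
\int g_m\ge1-A^{1-\rho}(MD)^\rho\ge\tfrac12\qquad\text{for every }m>0.
\end{equation}

\paragraph{Step 2: the bias of one trial.} Write $V_m=\mu-R+S$, where $S:=V_m-\E V_m$ and $R$ collects the terms omitted from \eqref{Vm}. By \eqref{moment},
\[
|R|\le D\sum_{k\ge1}(Ck^{-c})^k\,(2^k/m)^{\rho-1}\le CDm^{1-\rho}.
\]
The variable $S$ is a sum of independent centered terms $\xi_i$. When $2^k\le m$ we have $m_k\ge2^{-k-1}m$, so for $\ell\in\{\rho,\rho\wedge2\}$,
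\[
\sum_i\E|\xi_i|^\ell\le\sum_{k:\,2^k\le m}m_k^{1-\ell}\big(2D(Ck^{-c})^k\big)^\ell\le(CD)^\ell m^{1-\ell}.
\]
For almost every $y$ we have $0<\mu\le A/2$, and then $\big|[\mu+S]_0^A-(\mu+S)\big|\le(|S|-\mu)_+$. Since $[\,\cdot\,]_0^A$ is $1$-Lipschitz and $\E S=0$, Lemma \ref{lem-sum} and \eqref{minor} give
\[
\big|\E[V_m]_0^A-\mu\big|\le|R|+\E(|S|-\mu)_+\le CD^{4\rho+1}\omega^{-2\rho}\,m^{1-\rho}.
\]
We have $\fp(y)\omega(y)^{-2\rho}\le Cp_\alpha(2,y-x)$. For $\alpha=2$ this holds because $\frac1{2(1+\eps)}-4\rho\eps\ge\frac14$. Hence
\begin{equation}\label{bias}
|g_m(y)-\Gamma(y)|\le CD^{4\rho+1}m^{1-\rho}\,p_\alpha(2,y-x).
\end{equation}

\paragraph{Step 3: summing over the trials.} Let $Q_j$ be the probability that trial $j$ takes place. By \eqref{accept}, $Q_j\le(1-\frac1{2A})^j$. So the scheme stops, after at most $2A$ trials on average. Its output has density $\Gamma^n=A^{-1}\sum_jQ_jg_{n_j}$, and $A^{-1}\sum_jQ_j\int g_{n_j}=1$. Therefore
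\[
\Gamma^n-\Gamma=\frac1A\sum_{j\ge0}Q_j\Big((g_{n_j}-\Gamma)-\Gamma\int(g_{n_j}-\Gamma)\Big).
\]
Since $1-\varsigma\ge c/A$,
\[
\frac1A\sum_jQ_jn_j^{1-\rho}\le\frac1A\Big(\frac{n(1-\varsigma)}2\Big)^{1-\rho}\sum_j\Big(\frac{1-1/(2A)}{1-1/(4A)}\Big)^j\le CA^{\rho-1}n^{1-\rho}\le CD^\rho n^{1-\rho}.
\]
With \eqref{bias} and $\Gamma\le MD\fp$, we obtain
\begin{equation}\label{total}
|\Gamma^n(y)-\Gamma(y)|\le CD^{5\rho+2}\,n^{1-\rho}\,p_\alpha(2,y-x).
\end{equation}
If $\gamma>0$, then $D=1$ and $\rho=r$, and (i) follows.

\paragraph{Step 4: the cutoff in the critical case.} Let $\gamma=0$ and $b\in\cB$. The process $X^\delta_t:=X_{t\wedge(1-\delta)}+Z_t-Z_{t\wedge(1-\delta)}$ is an admissible solution for the drift $b\1_{t\le1-\delta}$. Apply \eqref{ito} between the times $1-\delta$ and $1$, and use \eqref{kernel} and \eqref{hk}. This gives
\[
\|\mathrm{Law}(X_1)-\mathrm{Law}(X_1^\delta)\|_{TV}\le C\int_{1-\delta}^1f(u)\,(1+\Psi(0,u))\,(1-u)^{-1/\alpha}\d u\le C\delta^{\vartheta/2}.
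\]
The last step is H\"older's inequality, with $\Psi(0,\cdot)\in L^{2/\vartheta}$ and $1-\frac1q-\frac1\alpha=\vartheta>0$.

Take $\delta:=(2n)^{-2r/\vartheta}$ and apply \eqref{total} to $X^\delta$. The total variation error is then at most
\[
Cn^{-r}+Cn^{1-\rho+2\eps r(5\rho+2)/\vartheta}.
\]
Choosing $\rho$ close to $r$ and $\eps$ small proves (ii).\qed

\subsection{Proof of the lower bound of Theorem \ref{thm-lower}}

We build $m$ drifts with disjoint supports, each of which shifts $\E\varphi(X_1)$ by at least $cm^{1/r-1}$. A sampler of small cost rarely sees most of them.

Fix a nonzero smooth function $\psi:\R\to[0,1]$ with compact support in $(0,1)$. Use the coordinates $w_0=2t-1$ and $w_i=z_i-x_i$, $1\le i\le d$. Let $i_0:=0$ if $q\le p$, and $i_0:=1$ otherwise. For $m\in\N^*$, $0\le j<m$ and a constant $a\in(0,B]$ chosen below, define
\[
b_j(t,z):=a\,m^{1/r}\,\psi(mw_{i_0}-j)\prod_{i\ne i_0}\psi(w_i)\ e_1 .
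\]
The supports are disjoint, and $\iint|b_j|=c\,a\,m^{1/r-1}$.

In both cases $\|b_j(t,\cdot)\|_{L^p}\le a|I|^{-1/q}\1_I(t)$ for an interval $I\subset[\frac12,1]$. Hence $b_j\in\cB$. As $\kappa+\frac1q>0$, the operator associated with $b_j$ satisfies
\[
\sup_t\K_01(t)\le Ca\,|I|^{-1/q}|I|^{\kappa+1/q}\le Ca .
\]
For small $a$ it follows that $\sup_t\Psi(0,t)\le Ca$. By \eqref{hk}, we can therefore fix $a$, independently of $m$ and $j$, so that the density of the solution $X^{b_j}_u$ is at least $c$ on $x+[0,1]^d$ for all $u\in[\frac12,1]$. On the same set, $\partial_1P_{1-u}\varphi=P_{1-u}\partial_1\varphi\ge c$. Thus \eqref{ito} yields
\[
\E\varphi(X^{b_j}_1)-\E\varphi(x+Z_1)\ge c_1\,m^{1/r-1}.
\]

Run a sampler on the drifts $0,b_0,\dots,b_{m-1}$ with the same internal randomness, and let $N$ be its cost on the drift $0$. The run on $b_j$ coincides with the run on $0$ unless the latter evaluates the drift in the support of $b_j$. This happens for at most $N\wedge m$ values of $j$. So for some $j$ the two outputs differ with probability at most $\E[N\wedge m]/m$. Let $\mathcal E$ be the largest of the errors $|\E\varphi(Y)-\E\varphi(X_1)|$ over these $m+1$ drifts. Since $|\varphi|\le1$,
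\begin{equation}\label{tradeoff}
2\mathcal E\ge c_1\,m^{1/r-1}-\frac{2\,\E[N\wedge m]}m .
\end{equation}
If $\E N\le n$, take $m:=\lceil(4n/c_1)^r\rceil$. Then $\mathcal E\ge\frac{c_1}4m^{1/r-1}\ge cn^{1-r}$.\qed

\begin{remark}[The critical endpoint $p=\infty$]\label{rem-endpoint}
Let $p=\infty$ and $q=\frac\alpha{\alpha-1}$. For $h=2^{-j}$ and $a=B\wedge\frac18$, the bounded drifts
\[
b_j(t,z)=a\,h^{1/\alpha-1}\,\1_{(1-h,1-h/2]}(t)\,\sin(h^{-1/\alpha}z_1)\,e_1
\]
belong to $\cB$ and are nonzero on disjoint sets. For $\phi(z)=\cos(h^{-1/\alpha}z_1)$ we have $P_t\phi=e^{-ct/h}\phi$. Since $|X_u-x-Z_u|\le ah^{1/\alpha}$, we also have $\E\sin^2(h^{-1/\alpha}X_u\cdot e_1)\ge\frac14$ for $u\ge\frac12$ and large $j$. By \eqref{ito}, $b_j$ then changes $\E\phi(X_1)$ by at least $ca$. The probability that the run on $b=0$ visits $\{b_j\ne0\}$ tends to $0$ as $j\to\infty$. So the worst-case total variation error of every sampler is bounded below by a positive constant, whatever its cost.
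\end{remark}

\subsection{Proof of Theorem \ref{thm-exact}}

The converse statement is \eqref{tradeoff} with $\mathcal E=0$ and $m=n$.

For the construction, call a Bernoulli variable with mean $\pi$ a $\pi$-coin. We use Huber's linear Bernoulli factory \cite{Hu16}: \emph{given $K>1$ and $\eta\in(0,1)$, there is an algorithm which, from independent $\pi$-coins with unknown $\pi\le(1-\eta)/K$, produces a $K\pi$-coin and uses on average at most $10K/\eta$ of them.} For $K\le1$, thinning a single coin does the same.

We also use the following form of Wald's inequality. Suppose that a procedure makes successive calls of costs $N_i$, and that whether it makes a call depends only on what happened before. Since $(\sum_iN_i)\wedge n\le\sum_i(N_i\wedge n)$, its total cost satisfies
\[
\E[N\wedge n]\le\E[\text{number of calls}]\times\sup_i\big\|\E[N_i\wedge n\,|\,\text{past}]\big\|_\infty ,
\]
and this includes $n=\infty$.

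\paragraph{Step 1: a bounded signed estimator.} Fix $y$. Draw $k\ge1$ with probability $2^{-k}$, and set
\[
V:=\frac{p_\alpha(1,y-x)+2^k\widehat\Gamma_k(y)}{M_1\,\fp(1,y-x)} .
\]
By \eqref{moment}, we can fix the constant $M_1$ so that $\E|V|^r\le1$. We have $\E V=\mu(y)/M_1$, and $V$ has mean cost $2$.

Let $E_0:=\{|V|\le1\}$ and $E_j:=\{2^{j-1}<|V|\le2^j\}$ for $j\ge1$. One copy of $V$ yields a coin with mean
\[
\pi_j^\pm:=2^{-j}\,\E[V_\pm\1_{E_j}]\le2^{-(j-1)r}.
\]
With $K_j:=2^{(j-1)r-1}$ we have $K_j\pi_j^\pm\le\frac12$. So a $K_j\pi_j^\pm$-coin can be produced at mean cost at most $C2^{jr}$.

Draw $j\ge0$ with probability $(1-2^{1-r})2^{-j(r-1)}$, draw a uniform sign, and let $W\in\{-1,0,1\}$ be that sign times the corresponding coin. Then
\[
\E W=(1-2^{1-r})\,2^{-r-2}\,\E V=c_2\,\mu(y),
\]
with a known constant $c_2>0$. The cost $N_W$ satisfies
\[
\E[N_W\wedge n]\le C\sum_{j\ge0}2^{-j(r-1)}(2^{jr}\wedge n)\le Cn^{1/r}.
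\]

\paragraph{Step 2: removing the sign.} A copy of $W$ yields a $\frac12(1-c_2\mu(y))$-coin. By \eqref{minor}, $c_2\mu(y)\ge c\,\omega(y)$ for almost every $y$. Apply the factory with $K=2$ and $\eta=c\,\omega(y)$, and take the complement. This gives a $c_2\mu(y)$-coin from at most $C/\omega(y)$ copies of $W$ on average.

Now draw $y$ with density $\fp(1,\cdot-x)$, accept it according to this coin, and repeat until acceptance. The output has density $\fp\mu=\Gamma$, and the mean number of trials is $1/c_2$. Hence
\[
\E[N\wedge n]\le Cn^{1/r}\int\frac{\fp(1,y-x)}{\omega(y)}\d y\le Cn^{1/r}.
\]
This completes the proof.\qed

\section{Proof of Proposition \ref{prop}: moment bounds and positivity of the density}\label{sec-prop}

We first check that $\Psi(0,1)<\infty$. For $\gamma>0$ this is part of Theorem \ref{thm-wp}. For $\gamma=0$, the cutoff gives
\[
\Psi(0,1)=C_0\,\K_0\big(1+\Psi(0,\cdot)\big)(1)\le C_0\,\delta^{-1}\int_0^1u^{-\vartheta}f(u)(1+\Psi(0,u))\d u,
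\]
which is finite because $\vartheta+\frac1q<1$ and $\Psi(0,\cdot)$ lies in every $L^\ell$, $\ell<\infty$. So $\Gamma$ is the density of $X_1$. By \eqref{abs}, the estimator $\widehat\Gamma_k$ is integrable, and its mean is $\Gamma_k$.

\subsection{Moments of the estimators}

Put $\theta:=\rho/q\in[0,1]$ and $F:=f^\rho$, so that $\|F\|_{L^{1/\theta}}\le B^\rho$. Lemma \ref{lem-space} with $\ell=\rho$, together with \eqref{tau} and \eqref{exponents}, gives
\[
\E\Big|\frac{\widehat\Gamma_k(y)}{\fp(1,y-x)}\Big|^\rho\le C^k\int\Delta_0^{\rho/\alpha}\prod_{i=0}^k\Delta_i^{\rho\kappa+\theta-1}\prod_{i=1}^kF(t_i)\,\chi\Big(\log\frac{\Delta_i}{\Delta_{i-1}}\Big)^{1-\rho}\d\bt .
\]
For $\bj=(j_0,\dots,j_k)\in\N^{k+1}$, let $\Sigma_\bj$ be the set of $\bt$ such that $2^{-j_i-1}<\Delta_i\le2^{-j_i}$ for all $i$. Only indices with $\Sigma_\bj\ne\emptyset$ are considered. Write
\[
|\bj|:=\sum_{i=0}^kj_i,\qquad v(\bj):=\sum_{i=1}^k|j_i-j_{i-1}|,\qquad I(\bj):=\int_{\Sigma_\bj}\prod_{i=0}^k\Delta_i^{\theta-1}\prod_{i=1}^kF(t_i)\d\bt .
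\]
Since $1/\chi$ grows polynomially, for every $\lambda>0$ we have
\begin{equation}\label{blocks}
\E\Big|\frac{\widehat\Gamma_k(y)}{\fp(1,y-x)}\Big|^\rho\le C_\lambda^k\sum_\bj2^{-\rho j_0/\alpha-\rho\kappa|\bj|+\lambda v(\bj)}\,I(\bj).
\end{equation}
When $\kappa=0$, the factor $2^{-\rho\kappa|\bj|}$ gives no summability. The next lemma supplies it instead: changes of scale between consecutive gaps are exponentially penalized.

\begin{lemma}[Changes of scale]\label{lem-scale}
Let $0\le a\le\theta\wedge(1-\theta)$, and let $F_1,\dots,F_k\ge0$ be measurable. Then
\[
\int_{\Sigma_\bj}\prod_{i=0}^k\Delta_i^{\theta-1}\prod_{i=1}^kF_i(t_i)\d\bt\le(k+1)2^{k+1}\,2^{-\frac a2(v(\bj)-j_0-j_k)}\prod_{i=1}^k\|F_i\|_{L^{1/\theta}} .
\]
\end{lemma}

\begin{proof}
Let $G_j(u):=u^{\theta-1}\1_{(2^{-j-1},2^{-j}]}(u)$. For $w\in[0,1]$ we have $\|G_j\|_{L^{1/w}}\le2\cdot2^{j(1-\theta-w)}$. The integral equals $g_k(1)$, where $g_0:=G_{j_0}$ and $g_i:=G_{j_i}\star(F_ig_{i-1})$.

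Set $\beta_{-1}:=1-\theta$ and $\beta_k:=0$. Let $\beta_0,\dots,\beta_{k-1}\in[0,1-\theta]$ be such that
\[
w_i:=1-\theta+\beta_i-\beta_{i-1}\in[0,1],\qquad0\le i\le k.
\]
Then $w_0=\beta_0$, and the H\"older and Young inequalities give
\[
\|g_i\|_{L^{1/\beta_i}}\le\|G_{j_i}\|_{L^{1/w_i}}\,\|F_i\|_{L^{1/\theta}}\,\|g_{i-1}\|_{L^{1/\beta_{i-1}}},\qquad1\le i\le k.
\]
For $i=k$ this bounds $g_k$ at every point. Hence $g_k(1)\le2^{k+1}2^E\prod_i\|F_i\|_{L^{1/\theta}}$, where
\[
E:=\sum_{i=0}^kj_i(\beta_{i-1}-\beta_i)=(1-\theta)j_0+\sum_{i=0}^{k-1}\beta_i(j_{i+1}-j_i).
\]
The gaps sum to $1$, so there is an index $i_*$ with $2^{j_{i_*}}\le k+1$. Choose
\[
\beta_i:=1-\theta-a\1_{j_{i+1}>j_i}\quad(0\le i<i_*),\qquad\beta_i:=a\1_{j_{i+1}<j_i}\quad(i_*\le i<k).
\]
This choice is allowed, because $w_{i_*}\in[0,2a]$ and $|w_i-(1-\theta)|\le a$ for $i\ne i_*$. It gives
\[
E=(1-\theta)j_{i_*}-a\Big(\sum_{i<i_*}(j_{i+1}-j_i)_++\sum_{i_*\le i<k}(j_i-j_{i+1})_+\Big).
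\]
The bracket equals $\frac12(v(\bj)-j_0-j_k)+j_{i_*}$, and the lemma follows.
\end{proof}

\paragraph{Subcritical case.} Use Lemma \ref{lem-scale} with $a=0$, which gives $I(\bj)\le C^k$, and take $\lambda=\rho\kappa/6$. As $v(\bj)\le2|\bj|$, the general term in \eqref{blocks} is at most $C^k2^{-2\rho\kappa|\bj|/3}$. On $\Sigma_\bj$, the arithmetic-geometric mean inequality gives
\[
2^{-|\bj|}\le2^{k+1}\prod_{i=0}^k\Delta_i\le\Big(\frac2{k+1}\Big)^{k+1}.
\]
So \eqref{blocks} is at most $C^kk^{-k\rho\kappa/3}\sum_\bj2^{-\rho\kappa|\bj|/3}\le C^kk^{-k\rho\kappa/3}$. This proves \eqref{moment}.

\paragraph{Critical case.} Now $0<\theta<1$. Cut $[0,1]$ into $k$ consecutive intervals, on each of which the $L^{1/\theta}$ norm of $F$ is at most $k^{-\theta}B^\rho$. The ordered times $t_1<\dots<t_k$ can be distributed among them in at most $4^k$ ways.

Choose $\lambda>0$ with $4\lambda\le\theta\wedge(1-\theta)$ and $2\lambda\le\eps$. Apply Lemma \ref{lem-scale} with $a=4\lambda$ to each distribution, taking for $F_i$ the restriction of $F$ to the interval assigned to $t_i$. We obtain
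\[
I(\bj)\le C^kk^{-k\theta}\,2^{-2\lambda(v(\bj)-j_0-j_k)}.
\]
Because of the cutoff, $I(\bj)=0$ unless $2^{j_k}\le1/\delta$. Also $2\lambda<\rho/\alpha$. Summing over $j_0$ and over the increments $j_i-j_{i-1}$, we bound \eqref{blocks} by
\[
C^kk^{-k\theta}\,\delta^{-\eps}\sum_\bj2^{-(\rho/\alpha-2\lambda)j_0-\lambda v(\bj)}\le C^kk^{-k\theta}D .
\]
Since $D^{1/\rho}\le D$, this proves \eqref{moment}.

\subsection{Lower bound for the density}

Put $\Lambda:=0$ if $\gamma>0$ and $\Lambda:=\log(1/\delta)$ if $\gamma=0$, so that $D=e^{\eps\Lambda}$. We will chain the estimate \eqref{hk} along a partition adapted to $b$. This partition is used only in the proof; the scheme does not need to know it.

\begin{lemma}[A partition into nearly driftless steps]\label{lem-part}
For $\eta>0$ and $H\in(0,1]$, there is a partition $0=s_0<\dots<s_J=1$ of mesh at most $H$ such that $\Psi(s_{i-1},s_i)\le\eta$ for all $i$, and
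\[
J\le C_\eta+4/H+4\Lambda .
\]
\end{lemma}

\begin{proof}
If $\gamma>0$, Lemma \ref{lem-time} gives $\Psi(s,t)\le C(t-s)^\kappa$, and a uniform partition works.

Let $\gamma=0$. By Lemma \ref{lem-time}, $\|\Psi(s,\cdot)\|_{L^4(s,s+h)}\le C\|\K_s1\|_{L^4(s,s+h)}$. For $\beta\in(0,1)$, split the function $1$ at the point $s+\beta^4h$ and apply the same lemma with $k=1$ to both parts. This gives
\[
h^{-1/4}\|\Psi(s,\cdot)\|_{L^4(s,s+h)}\le C\big(\beta+\|f\|_{L^q(s+\beta^4h,\,s+h)}\big).
\]
We can therefore fix $\beta=\beta(\eta)$ such that
\begin{equation}\label{good}
\|f\|_{L^q(s+\beta^4h,\,s+h)}\le\beta\quad\Longrightarrow\quad\Psi(s,t)\le\eta\ \text{ for some }t\in(s+h/2,s+h).
\end{equation}

For $s<1-\delta$, put $h(s):=H\wedge\frac{1-s}2$. Let $l(s)$ be the least $l\in\N$ for which the hypothesis of \eqref{good} holds with $h=\beta^{4l}h(s)$. The intervals involved are disjoint as $l$ varies, so $l(s)\le L:=(B/\beta)^q$. Starting from $0$, move from $s$ to a point $t$ given by \eqref{good}, and repeat as long as $s<1-\delta$.

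To count the steps, use the clock $T(s):=\int_0^s\d u/h(u)$, which satisfies $T(1-\delta)\le1/H+2\Lambda$. Since $h(\cdot)$ is nonincreasing, a step from $s$ advances the clock by at least $\frac12\beta^{4l(s)}$.
\begin{itemize}
\item The steps with $l(s)=0$ number at most $2/H+4\Lambda+1$.
\item For a step with $l(s)\ge1$, we have $\int_s^{s+h(s)}f^q>\beta^q$. The clock advances by at most $2$ on $(s,s+h(s))$, because $h(u)\ge h(s)/2$ there. So each point lies in at most $1+4\beta^{-4L}$ of these intervals, and there are at most $L(1+4\beta^{-4L})$ such steps.
\end{itemize}
Once $s\ge1-\delta$, we have $\Psi(s,\cdot)=0$, and at most $1/H+1$ further steps lead to $1$.
\end{proof}

\paragraph{Proof of \eqref{minor} for $\alpha<2$.} Choose $\eta$ so that $p_\alpha-\eta\fp\ge e^{-\eps/4}p_\alpha$, and take $H=1$. Theorem \ref{thm-wp} along the partition and the semigroup property give, for almost every $y$,
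\[
\Gamma(y)\ge e^{-\eps J/4}p_\alpha(1,y-x)\ge cD^{-1}\fp(1,y-x).
\]

\paragraph{Proof of \eqref{minor} for $\alpha=2$.} Choose $R$ with $\P(|Z_1|\le R)\ge e^{-\eps/8}$, and put $R_1:=R+\sqrt{2d}+1$. By scaling, we can choose $\eta$ so that $(p_2-\eta\fp)(t,z)\ge e^{-\eps/8}p_2(t,z)$ whenever $|z|\le R_1\sqrt t$.

Let $1/H$ be a positive integer, and put $h_i:=s_i-s_{i-1}$. The Brownian bridge from $x$ to $y$ has increments $Z_{s_i}-Z_{s_{i-1}}+h_i(y-x-Z_1)$. Hence Theorem \ref{thm-wp} gives, for almost every $y$,
\[
\Gamma(y)\ge e^{-\eps J/8}\,p_2(1,y-x)\ \P\Big(\big|Z_{s_i}-Z_{s_{i-1}}+h_i(y-x-Z_1)\big|\le R_1\sqrt{h_i}\ \text{ for all }i\Big).
\]
The event that $|Z_{s_i}-Z_{s_{i-1}}|\le R\sqrt{h_i}$ for all $i$ has probability at least $e^{-\eps J/8}$. Conditionally on it, the increments remain independent and centered, and their second moments decrease. So $|Z_1|\le\sqrt{2d}$ with conditional probability at least $\frac12$.

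If $|y-x|^2\le1/H$, then $h_i|y-x|\le\sqrt{h_i}$, and the displayed probability is at least $\frac12e^{-\eps J/8}$. Taking $1/H=\lfloor|y-x|^2\rfloor+1$, we get
\[
\Gamma(y)\ge\tfrac12e^{-\eps J/4}p_2(1,y-x)\ge cD^{-1}e^{-\eps|y-x|^2}p_2(1,y-x).
\]
Since $p_2(1,z)\ge e^{-\eps|z|^2}\fp(1,z)$, this proves \eqref{minor} and completes the proof of Proposition \ref{prop}.\qed

\section{Proof of weak well-posedness and of the density estimates (Theorem \ref{thm-wp})}\label{sec-wp}

The bounds on $\Psi$ follow from Lemma \ref{lem-time}. Absolute convergence and \eqref{hk} follow from \eqref{abs}. Since $\vartheta+\frac1q<1$, H\"older's inequality also shows that
\begin{equation}\label{integrable}
t\mapsto f(t)(t-s)^{-\vartheta}(1+\Psi(s,t))\quad\text{belongs to }L^\ell(s,1)\text{ for some }\ell>1 .
\end{equation}

\subsection{Identification of the transition densities and uniqueness}

Let $X$ be an admissible solution. Fix $s<1$ and $E\in\F_s$, and put $\mu_t:=\P(E,\,X_t\in\cdot)$. For the times $t>s$ with $\Psi(s,t)<\infty$, put
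\[
\nu_t(\mathrm dy):=\Big(\int\Gamma(s,z,t,y)\,\mu_s(\mathrm dz)\Big)\d y .
\]
Both families solve
\[
\mu_t(\phi)=\mu_s(P_{t-s}\phi)+\int_s^t\mu_u\big(b(u,\cdot)\cdot\nabla P_{t-u}\phi\big)\d u
\]
with the same initial measure $\mu_s$. For $\mu$ this is \eqref{ito}. For $\nu$ it follows by isolating the variables $(t_k,z_k)$ in \eqref{series}, Fubini's theorem being justified by \eqref{abs}.

Let $w(t):=\int|b(t,z)|\,|\mu_t-\nu_t|(\mathrm dz)$, and define $\tilde q\in(1,\infty)$ by $1/\tilde q=1/q+\kappa$. Then $f\in L^{\tilde q}$. By admissibility, \eqref{hk} and \eqref{integrable}, $w\in L^\ell$ for some $\ell\in(1,\tilde q)$.

Subtract the two equations. For almost every $t$, the measure $\mu_t-\nu_t$ has the density
\[
y\mapsto-\int_s^t\!\!\int b(u,z)\cdot\nabla p_\alpha(t-u,y-z)\,(\mu_u-\nu_u)(\mathrm dz)\d u .
\]
By \eqref{kernel}, its $L^{p'}$ norm is at most $C\int_s^tw(u)(t-u)^{1/\tilde q-1}\d u$. Hence
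\[
w(t)\le Cf(t)\int_s^tw(u)(t-u)^{1/\tilde q-1}\d u\qquad\text{for almost every }t.
\]
Suppose that $w=0$ almost everywhere on $(s,s')$, which is trivially true for $s'=s$. On an interval $I=(s',s'')$, the H\"older and Hardy--Littlewood--Sobolev inequalities then give
\[
\|w\|_{L^\ell(I)}\le C_\ell\|f\|_{L^{\tilde q}(I)}\|w\|_{L^\ell(I)}.
\]
Finitely many consecutive intervals with $C_\ell\|f\|_{L^{\tilde q}(I)}<1$ cover $(s,1)$. So $w=0$ almost everywhere, and the equation shows that $\mu_t=\nu_t$ whenever $\Psi(s,t)<\infty$.

This identifies the conditional densities. It determines the law of $(X_{t_1},\dots,X_{t_k})$ for a dense set of ordered tuples of times, and right-continuity gives uniqueness in law.

\subsection{Existence}

Let $b^j(t,\cdot):=\1_{f(t)\le j}\,b(t,\cdot)\star\psi_j$, where $(\psi_j)$ is a standard sequence of mollifiers. These drifts are bounded and Lipschitz in space, and $\|b^j(t,\cdot)\|_{L^p}\le f(t)$. Their strong solutions $X^j$ are admissible. By the previous subsection, the measures $\P(X^j_t\in\mathrm dz)\d t$ are all dominated by the finite measure
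\[
\mathsf m(\mathrm dt,\mathrm dz):=C\,(1+\Psi(0,t))\,\fp(t,z-x)\d z\d t .
\]
By \eqref{integrable} and dominated convergence, $b^j\to b$ in $L^1(\mathsf m)$.

Put $U^j:=X^j-x-Z$. For every bounded continuous $g$,
\begin{equation}\label{approx}
\E\sup_{t\le1}\Big|U^j_t-\int_0^tg(u,X^j_u)\d u\Big|\le\|b^j-g\|_{L^1(\mathsf m)} .
\end{equation}
Such functions are dense in $L^1(\mathsf m)$, so $(U^j)$ is tight in $C([0,1],\R^d)$. Let $(U,Z)$ be a limit in law of a subsequence of $(U^j,Z)$, and set $X:=x+U+Z$.

The independence of the increments of $Z$ from the past of $(U^j,Z)$ passes to the limit, and so does the domination by $\mathsf m$. Letting $j\to\infty$ in \eqref{approx} and then replacing $g$ by $b$, we get
\[
\E\sup_{t\le1}\Big|U_t-\int_0^tb(u,X_u)\d u\Big|\le2\|b-g\|_{L^1(\mathsf m)} .
\]
The right-hand side is arbitrarily small, so $X$ solves \eqref{sde}. It is admissible by \eqref{integrable}.\qed

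\appendix
\section{Proof of the technical lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem-space} (Integration in space)}

We first check that
\begin{equation}\label{bridge}
\fp(u,z-x)\,\fp(v,y-z)\le C\,\fp(u+v,y-x)\,\fq^{x,y}_{u,v}(z),\qquad\fq^{x,y}_{u,v}(z)\le C\Big(\frac{u+v}{uv}\Big)^{d/\alpha}.
\end{equation}
The second bound is immediate, and so is the first for $\alpha=2$. For $\alpha<2$, the first is the 3P inequality of \cite{BJ07}, whose proof we recall. We have $\fp(t,z)\asymp t^{-d/\alpha}\wedge t|z|^{-d-\alpha}$. One of $u,v$ is at least $\frac{u+v}2$, and one of $|z-x|,|y-z|$ is at least $\frac{|y-x|}2$. So the smaller factor on the left is at most $C\fp(u+v,y-x)$, while the larger one is at most $2\fq_{u,v}^{x,y}(z)$.

Apply \eqref{bridge} to each factor of \eqref{Pi}. Both products telescope, and we obtain
\[
\prod_{i=0}^k\fp(\Delta_i,z_{i+1}-z_i)\le C^k\,\fp(t-s,y-x)\,\Pi_\bt(\bz),\qquad\|\Pi_\bt\|_\infty\le C^k(t-s)^{d/\alpha}\prod_{i=0}^k\Delta_i^{-d/\alpha}.
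\]
By \eqref{kernel} and the first of these bounds,
\[
\frac{|H_k|}{\Pi_\bt}\le C^k\,\fp(t-s,y-x)\prod_{i=1}^k|b(t_i,z_i)|\,\Delta_i^{-1/\alpha}.
\]
As $\Pi_\bt$ is a probability density and $\ell\le p$, the $L^\ell(\Pi_\bt)$ norm of $\prod_i|b(t_i,z_i)|$ is at most $\|\Pi_\bt\|_\infty^{1/p}\prod_if(t_i)$. The second bound and \eqref{exponents} finish the proof.\qed

\subsection{Proof of Lemma \ref{lem-time} (Integration in time)}

All norms are taken on $(s,s+h)$. Note that $\vartheta q'<1$ by \eqref{exponents}.

Let $\gamma>0$. In the kernel of $\K_s^k$, use $\prod_{i=1}^k\Delta_i^{\kappa/2}\le(h/k)^{k\kappa/2}$. What remains is the $k$-th power of the operator in which $\kappa$ is replaced by $\kappa/2$. By H\"older's inequality, that operator has norm on $L^\infty$ at most
\[
h^{\kappa/2}\|f\|_{L^q}\Big(\int_0^1v^{-\vartheta q'}(1-v)^{q'\kappa/2-1}\d v\Big)^{1/q'},
\]
and the claim follows.

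Let $\gamma=0$ and $g\ge0$. Split the integral in \eqref{Psi} at $\frac{s+t}2$, and apply H\"older's inequality on the first half:
\[
\K_sg(t)\le C\int_s^t\frac{f(u)g(u)}{(t-u)^{1/q'}}\d u+C\|f\|_{L^q}\Big(\int_0^1g(s+v(t-s))^{q'}v^{-\vartheta q'}\d v\Big)^{1/q'}.
\]
Since $\ell>2\ge\alpha$, we have $\vartheta+\frac1\ell<\frac1{q'}$. In particular $\frac1\ell+\frac1q<1$. So the Hardy--Littlewood--Sobolev inequality bounds the $L^\ell$ norm of the first term by $C_\ell\|f\|_{L^q}\|g\|_{L^\ell}$. Minkowski's inequality gives the same bound for the second term, because $\int_0^1v^{-q'(\vartheta+1/\ell)}\d v<\infty$. This proves the case $k=1$.

For general $k$, cut $(s,s+h)$ into $k$ consecutive intervals, on each of which $f$ has norm $k^{-1/q}\|f\|_{L^q}$. Write $\K_s$ as the sum of the $k$ corresponding operators and expand $\K_s^k$. The times are ordered, so at most $\binom{2k-1}k\le4^k$ products are nonzero. Each has norm at most $(C_\ell k^{-1/q}\|f\|_{L^q})^k$.\qed

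\subsection{Proof of Lemma \ref{lem-sum} (Overshoot of a sum)}

If $\rho\le2$, the von Bahr--Esseen inequality \cite{BE65} states that $\E|S|^\rho\le2\sum_i\E|\xi_i|^\rho$. It suffices to combine it with $(|S|-u)_+\le u^{1-\rho}|S|^\rho$.

If $\rho>2$, the Fuk--Nagaev inequality \cite[Corollary 1.8]{Na79} states that, for $t>0$,
\[
\P(|S|>t)\le C_\rho\,t^{-\rho}\sum_i\E|\xi_i|^\rho+2\exp\Big(-\frac{c_\rho t^2}{\sum_i\E\xi_i^2}\Big).
\]
Since $e^{-v}\le C_\rho v^{1-\rho}$, the right-hand side is at most $C_\rho m^{1-\rho}\big((\sigma/t)^\rho+(\sigma/t)^{2\rho-2}\big)$. Integrate over $t>u$ and use $\sigma/u\ge1$.\qed

\end{document}
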